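# Splitting lattices exist for all highest weights only in type A and rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alverson, Donnelly, Lewis, McClard, Pervine, Proctor and Wildberger proved that every irreducible representation of a rank two semisimple Lie algebra has a splitting distributive lattice. They proposed extending this to all semisimple Lie algebras by using modular lattices. We determine the exact range of their theorem. With either distributive or modular lattices, it holds if and only if every simple ideal has type A or rank two. For every other semisimple Lie algebra it fails for all highest weights outside finitely many hyperplanes.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$, $i\in I$. Let $V(\lambda)$ be the irreducible module of highest weight $\lambda=\sum\lambda_i\omega_i$.

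Consider a finite ranked poset whose Hasse edges are colored by $I$. For $J\subseteq I$, its *$J$-components* are the connected components of the graph formed by the edges with colors in $J$. Put $wt(x)=\sum_i(2\rho_i(x)-l_i(x))\omega_i$, where $l_i(x)$ is the length of the $i$-component of $x$ and $\rho_i(x)$ is the rank of $x$ in it. Following [1], the poset is a *splitting poset* for $V(\lambda)$ if $wt$ increases by $\alpha_i$ along every edge of color $i$, and $\sum_x e^{wt(x)}$ is the character of $V(\lambda)$.

A *splitting modular* (or *distributive*) *lattice* is a splitting poset that is a *diamond-colored* modular (or distributive) lattice: opposite edges in each diamond of covering relations have the same color. The lattices of [1] are diamond-colored, and this is the setting of [4, 5]. It is assumed throughout.

### Previous results

Splitting distributive lattices are known for all $\lambda$ in two cases:

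* in type A, where they are the Gelfand–Tsetlin lattices (Stanley [9], Proctor [8], Donnelly [2]);
* in rank two, by the main theorem of [1] (Theorem 5.3 there).

In the other types, splitting modular or distributive lattices are known for special families of weights. Examples are multiples of minuscule weights [7], adjoint representations, and combinations of the two minuscule weights of $E_6$ [5]. See [3, Table 1.1] for a survey.

In the negative direction, Gilliland showed that two fundamental representations of $F_4$ have no splitting *distributive* lattice (see [3, Table 1.1, item 14]). I know of no earlier example of an irreducible representation without a splitting *modular* lattice.

Section 6 of [1] proposes to "find modular lattice splitting posets for all irreducible representations of all semisimple Lie algebras". Donnelly [3, Table 1.1, item 15] lists as open the problem of finding splitting distributive or modular lattices for generic weights in types B, C, D and E.

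### New results

**Theorem A.** *For a complex semisimple Lie algebra $\mathfrak g$ the following are equivalent.*

1. *Every $V(\lambda)$ has a splitting distributive lattice.*
2. *Every $V(\lambda)$ has a splitting modular lattice.*
3. *Some $V(\lambda)$ with all $\lambda_i\ge2$ has a splitting modular lattice.*
4. *Every simple ideal of $\mathfrak g$ has type $A_n$, $C_2$ or $G_2$.*

The implication (4)⇒(1) consists of the known constructions. The converse is new, and follows from a more precise statement.

**Theorem B.** *$V(\lambda)$ has no splitting modular lattice if the Dynkin diagram contains*

* *a subdiagram of type $D_4$ or $C_3$ with $\lambda_i\geq1$ at each of its nodes, or*
* *a subdiagram of type $B_3$, numbered $1,2,3$ along the path with $\alpha_3$ short, such that $\lambda_1\ge1$ and $\lambda_2,\lambda_3\ge2$.*

In particular, no regular highest weight admits a splitting modular lattice in types $C_n$ $(n\ge3)$, $D_n$ $(n\ge 4)$, $E_6$, $E_7$, $E_8$ or $F_4$. In type $B_n$ $(n\ge3)$ the same holds when $\lambda_{n-1},\lambda_n\ge2$. So both problems above have negative answers.

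Supporting graphs of weight bases are splitting posets [2]. Hence none of these modules has a weight basis supported on a diamond-colored modular lattice.

The proof attaches to a splitting modular lattice an orientation of the Dynkin diagram. The constraints on this orientation exclude $D_4$ at once. In types $C_3$ and $B_3$ they force more elements of some weight than its multiplicity allows.

## 2. Tools

We turn the splitting lattice upside down, so that its minimum $0$ has weight $\lambda$, and call the result $L$ a *$\lambda$-lattice*.

Let $d_i(x)$ be the number of edges of color $i$ in a saturated chain from $0$ to $x$. Call $d(x)=\sum d_i(x)\alpha_i$ the *degree* of $x$, so that $wt(x)=\lambda-d(x)$. Transposed covering pairs in a modular lattice are joined by a ladder of diamonds, and so have the same color. By the Jordan–Hölder theorem $d$ is well defined, and
$$d(x\vee y)+d(x\wedge y)=d(x)+d(y).$$
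The number of elements of degree $\delta$ is $n(\delta):=\dim V(\lambda)_{\lambda-\delta}$. This is invariant under the Weyl group, acting on the weight $\lambda-\delta$.

We use the following elementary facts. For general background on diamond-colored lattices and their components, see [4].

**(T1) Components.** The function $v=\sum_{j\notin J}d_j$ is an isotone valuation, so the relation $v(x\vee y)=v(x\wedge y)$ is a lattice congruence [6, Ch. X]. Its classes are the $J$-components, which are therefore intervals.

Write $[x^{-i},x^{+i}]$ for the $i$-component of $x$. As for any congruence, both maps $x\mapsto x^{\pm i}$ are monotone, and
$$(x\wedge y)^{+i}=x^{+i}\wedge y^{+i}.$$
Iterated exponents are applied from left to right. With $c_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$, the definition of $wt$ becomes
$$d_i(x^{+i})+d_i(x^{-i})=\lambda_i+\sum_{j\ne i}c_{ij}\,d_j(x).\tag{1}$$
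We write $\mathrm{up}_i(x)$ and $\mathrm{down}_i(x)$ for the numbers of upper and lower covers of $x$ of color $i$. We call $x$ *$i$-minimal* if $x=x^{-i}$, and *$i$-maximal* if $x=x^{+i}$.

**(T2) Projections.** Let $\pi_i:L\to L_i$ be the quotient homomorphism whose fibers are the $(I\setminus\{i\})$-components. Then $d_i$ is the rank function of the modular lattice $L_i$. We have $x\le y$ if and only if $\pi_i(x)\le\pi_i(y)$ for all $i$. The map $\pi_i$ sends the $i$-component of $x$ isomorphically onto the interval $[\pi_i(x^{-i}),\pi_i(x^{+i})]$.

**(T3) Commuting colors.** If $c_{ij}=0$, this interval does not change when $x$ moves along an edge of color $j$. Indeed, both endpoints are monotone in $x$, and by (1) the sum of their ranks is unchanged.

**(T4) Symmetry.** By (1), the set of weights in a $J$-component is stable under the parabolic subgroup $W_J$. The longest element $w_J$ exchanges the weights of the minimum and the maximum of the component.

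For a reduced word, $0^{+i_1\cdots+i_r}$ is the unique element of weight $s_{i_r}\cdots s_{i_1}\lambda$. The minimum of its $i_r$-component is $0^{+i_1\cdots+i_{r-1}}$.

The interval $[0,0^{+i}]$ is a chain. We write $a_i(k)$ for its element of degree $k\alpha_i$, and put $a_i=a_i(1)$.

**(T5) Faces and duals.** The $J$-component $F_J(L)$ of $0$ consists of all elements whose degree is supported on $J$. It is a $\lambda|_J$-lattice for the subdiagram $J$. The order dual $L^*$ is a $(-w_I\lambda)$-lattice.

**(T6) Multiplicities.** If $\delta_i\le\lambda_i$ for all $i$, then $n(\delta)$ is the number of partitions of $\delta$ into positive roots. If $\delta_i=1\le\lambda_i$ for one $i$, then $n(\delta)=\sum_\beta n(\delta-\beta)$, summed over the roots $\beta$ with $\alpha_i$-coefficient $1$. Both statements follow from the PBW theorem and the presentation of $V(\lambda)$ as the quotient of the Verma module by its singular vectors of degrees $(\lambda_i+1)\alpha_i$.

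The next lemma converts lower covers, which are easy to produce, into upper covers.

**Lemma 1 (balance).** *If $n(\delta-\alpha_i)=0$, then*
$$\sum_{d(x)=\delta}\mathrm{up}_i(x)=\sum_{d(x)=\delta}\mathrm{down}_i(x^{+i}).$$

*Proof.* The elements of degree $\delta$ are the minima of $i$-components of length $\ell=\langle\lambda-\delta,\alpha_i^\vee\rangle$. No longer component meets the line of degrees $\delta+\mathbb Z\alpha_i$. The claim is trivial for $\ell\le1$.

Suppose $\ell\ge2$, and let $N$ be the number of $i$-components of length $\ell-2$ on this line. The two sums equal $n(\delta+\alpha_i)-N$ and $n(\delta+(\ell-1)\alpha_i)-N$. These agree by $s_i$-invariance. ∎

## 3. The orientation, and type $D_4$

In Sections 3–6 we assume that all $\lambda_i\ge1$.

For adjacent nodes $i,j$ there are two elements of degree $\alpha_i+\alpha_j$. One is $a_i\vee a_j$. The other covers exactly one of $a_i,a_j$. If it covers $a_i$, we call it $u_{ij}$ and write $i\to j$. In that case
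$$u_{ij}\wedge a_j=0,\qquad \mathrm{up}_j(a_i)=2,\qquad \mathrm{up}_i(a_j)=1.$$
For a path $i,j,k$ in the Dynkin diagram, (T6) gives $n(\alpha_i+\alpha_j+\alpha_k)=4$.

**Lemma 2.** *No node has two outgoing arrows.*

*Proof.* Suppose $j\to i$ and $j\to k$. Let $x=a_i\vee a_k$, the only element of its degree.

By (1), the elements $\pi_j(a_i^{+j})$ and $\pi_j(a_k^{+j})$ have ranks $\lambda_j+c_{ji}$ and $\lambda_j+c_{jk}$. Their meet $\pi_j(0^{+j})$ has rank $\lambda_j$. Comparing ranks, their join is $\pi_j(x^{+j})$. This is thus a join of two smaller elements, so $\mathrm{down}_j(x^{+j})\ge2$. By Lemma 1, $x$ has at least two upper $j$-covers.

The three elements $u_{ji}\vee a_k$, $u_{jk}\vee a_i$ and $u_{ji}\vee u_{jk}$ have the same degree as these covers. The pair $(\pi_i,\pi_k)$ distinguishes them from each other and from the covers of $x$. This gives five elements of degree $\alpha_i+\alpha_j+\alpha_k$, a contradiction. ∎

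**Lemma 3.** *Suppose $w_I=-1$, as in types $B_3$, $C_3$ and $D_4$.*

*(a) For each $J$ there is an isomorphism $F_J(L)^*\cong F_J(L^*)$ that permutes the colors as $-w_J$ permutes the simple roots in $J$.*

*(b) If $\{i,j\}$ has type $A_2$ and $i\to j$ in $L$, then $j\to i$ in $L^*$.*

*Proof.* (a) Let $h=\sum_{k\notin J}\omega_k$. For $v\in W$, let $F(v)$ be the set of $x\in L$ maximizing $(wt(x),vh)$. Then $F(1)=F_J(L)$.

Suppose $(\alpha_i,vh)>0$. Then all elements of $F(v)$ are $i$-minimal and all elements of $F(s_iv)$ are $i$-maximal. So $x\mapsto x^{+i}$ and $x\mapsto x^{-i}$ are inverse order isomorphisms between these sets. They act on weights by $s_i$.

Starting from $v=1$, repeat this step until $vh$ is antidominant, that is, $vh=-h$. At each step $\alpha_i\notin v\Phi_J$, so $v$ continues to send the positive roots of $\Phi_J$ to positive roots. Hence the final $v$ is $-w_J$. For this $v$, the set $F(v)$ is the underlying set of $F_J(L^*)$.

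(b) Put $F=F_{\{i,j\}}(L)$. By $s_i$-invariance there are two elements of degree $\lambda_i\alpha_i+\alpha_j$. If $i\to j$, they are $0^{+i}\vee a_j$ and $0^{+i}\vee u_{ij}$. If $j\to i$, one of them is $u_{ji}\vee a_i(\lambda_i-1)$, which is not above $0^{+i}$. Therefore $i\to j$ if and only if $\mathrm{up}_j(0^{+i})=2$.

The maximum of $F$ is $0^{+i+j+i}$. So the same criterion in $F^*$ reads $\mathrm{down}_j(0^{+i+j})=2$. By Lemma 1, $F$ and $F^*$ have the same orientation. Now apply (a), which exchanges $i$ and $j$. ∎

**Proposition 4.** *In type $D_4$ there is no $\lambda$-lattice with all $\lambda_i\ge1$.*

*Proof.* By Lemma 2, at least two arrows point into the central node. By Lemma 3(b) they point out of it in $L^*$. This contradicts Lemma 2 for $L^*$. ∎

We need one more lemma for the other two types.

**Lemma 5.** *Let the Dynkin diagram be a path $i,j,k$ with $c_{ji}=1$ and $i\to j$.*

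*(a) Let $1\le N\le\lambda_k$, and suppose $\mathrm{up}_j(a_k(N))=1$. Then every $p$ with $d_i(p)=d_j(p)=1$ and $d_k(p)\le N$ lies in the $k$-component of $u_{ij}$ or of $a_i\vee a_j$.*

*(b) If $j\to k$, then $\mathrm{up}_k(u_{ij})=2$.*

*Proof.* (a) Put $u=u_{ij}$. If $\pi_j(p)=\pi_j(u)$, then $p\ge u$, because $u$ is the minimum of its $\{i,k\}$-component. So $p$ lies in the $k$-component of $u$.

Otherwise $A=\pi_j(p\vee u)$ has rank $2$. Put $x=a_i\vee a_k(N)$. The minimum of the $\{i,k\}$-component of $p$ has a lower $j$-cover. This cover lies below $x$, since elements with $d_j=0$ are determined by their degrees. Hence $A\le\pi_j(x^{+j})$.

By (1), $H=\pi_j(a_k(N)^{+j})$ is covered by $\pi_j(x^{+j})$, so $A\wedge H\ne0$. By hypothesis the only atom below $H$ is $\pi_j(a_j)$. Thus $A=\pi_j(a_j\vee u)$.

Now $p\wedge(a_j\vee u)$ has the same $\pi_j$-image as $p$, and its degree is $\alpha_j$ or $\alpha_i+\alpha_j$. It is not $u$, so $\pi_j(p)=\pi_j(a_j)$. By (T3), $\pi_i(p)$ is an atom below $\pi_i(a_j^{+i})$. Since $\mathrm{up}_i(a_j)=1$, it equals $\pi_i(a_i)$. So $p$ lies in the $k$-component of $a_i\vee a_j$.

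(b) Apply (a) with $N=1$. Each of the four elements of degree $\alpha_i+\alpha_j+\alpha_k$ covers exactly one of $u$ and $a_i\vee a_j$. By (T3), $\mathrm{up}_k(a_i\vee a_j)=\mathrm{up}_k(a_j)=2$. ∎

## 4. Common setup for $B_3$ and $C_3$

Number the nodes $1,2,3$ along the path so that $\{1,2\}$ has type $A_2$. Write degrees as triples, and put $b=\lambda_2$, $c=\lambda_3$. The right-hand sides of (1) are:

| | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|
| $C_3$ | $\lambda_1+d_2$ | $b+d_1+2d_3$ | $c+d_2$ |
| $B_3$ | $\lambda_1+d_2$ | $b+d_1+d_3$ | $c+2d_2$ |

Suppose that a $\lambda$-lattice $L$ exists. By Lemma 3(b) we may replace $L$ by $L^*$ if necessary, and assume $1\to2$. Lemmas 3(b) and 2 then give
$$1\to2\ \text{ in }L,\qquad 3\to2\to1\ \text{ in }L^*.$$
Put $u=u_{12}$ and $J=\{2,3\}$.

**The face $M$.** Let $M=F_J(L)$, with maximum $t$. The *codegree* of $m\in M$ is $d(t)-d(m)$, written as a pair. There are $n(0,e_2,e_3)$ elements of codegree $(e_2,e_3)$. Let $m_2,m_3$ be those of codegrees $(1,0)$ and $(0,1)$.

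By Lemma 3(a), $M^*\cong F_J(L^*)$ with colors preserved, so $3\to2$ in $M^*$. Thus the elements of codegree $(1,1)$ are $m_2\wedge m_3$ and an element $m_{32}$ with
$$m_{32}<m_3,\qquad m_{32}\not\le m_2 .$$
By (T4),
$$t^{-2}=0^{+3+2+3},\qquad t^{-3}=0^{+2+3+2},\qquad m_3^{-2}\ge t^{-3-2}=0^{+2+3}.\tag{2}$$

**The next layer.** The set $\Lambda=\{x:d_1(x)=1\}$ is a union of $J$-components. Let $C$ be the one containing $a_1$, and let $T$ be its maximum. By (T4), $d(T)=d(t)+w_J\alpha_1=d(t)+(1,\gamma)$, where
$$\gamma=(2,1)\ \text{ in type }C_3,\qquad \gamma=(2,2)\ \text{ in type }B_3.$$

The *codegree* of $x\in\Lambda$ is the pair $e(x)=(e_2(x),e_3(x))$ given by $d(T)-d(x)$. By $w_J$-symmetry, $\Lambda$ has $n(1,e)$ elements of codegree $e$. Also, a $J$-component of $\Lambda$ contains an element of codegree $e$ if and only if it contains one of degree $(1,e)$.

**Lemma 6.** *The set $\Lambda\setminus C$ contains an element of codegree $\gamma$ and an element of degree $(1,\gamma)$.*

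*Proof.* For $m\in M$, equation (1) gives $d_1(m^{+1})=\lambda_1+d_2(m)$. So $\pi_1(m_2^{+1})$ and $\pi_1(m_{32}^{+1})$ are covered by $\pi_1(t^{+1})$. They are distinct, because $m_2\wedge m_{32}$ has codegree $(2,1)$ and $x\mapsto x^{+1}$ preserves meets.

By Lemma 1, $t$ has two upper $1$-covers. They have codegree $\gamma$ and different $\pi_1$-images, so one lies outside $C$. Its $J$-component also contains an element of degree $(1,\gamma)$. ∎

We shall contradict Lemma 6 by constructing too many elements of $C$. For $x\in C$, call $x\wedge t$ the *trace* of $x$, and $d(x)-d(x\wedge t)$ its *excess*. For $i\in J$, the trace of $x^{+i}$ is $(x\wedge t)^{+i}$. The modular law gives the following rule.

**(R)** *Let $x\in C$ have excess $(1,\beta)$, and let $m\in M$ lie above the trace of $x$. Then $x\vee m\in C$ has trace $m$ and excess $(1,\beta)$. If $m$ has codegree $e$, then $x\vee m$ has codegree $\gamma-\beta+e$.*

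Both $a_1$ and $u$ have trace $0$. No element $a_1\vee m$ with $m\in M$ lies above $u$, since $\pi_2(u)\not\le\pi_2(t)$.

## 5. Type $C_3$

**Proposition 7.** *In type $C_3$ there is no $\lambda$-lattice with all $\lambda_i\ge1$.*

*Proof.* By (T6),
$$n(1,2,1)=n(0,0,0)+n(0,1,0)+n(0,1,1)+n(0,2,1)=4+n(0,2,1).\tag{3}$$

**Step 1: $\mathrm{up}_3(u)\ge2$.** If $2\to3$ in $L$, this is Lemma 5(b). So suppose that $3\to2$ and $\mathrm{up}_3(u)=1$. Then also $\mathrm{up}_3(a_2)=1$.

Put $x=u\vee a_2$, of degree $(1,2,0)$. If $b=1$, it is the only element of this degree. If $b\ge2$, there is exactly one other, namely $a_1\vee a_2(2)$. By (T3), the $3$-component of this other element is isomorphic to that of $a_2(2)$, which has equally many atoms and coatoms by Lemma 1. In either case, Lemma 1 in degree $(1,2,0)$ gives
$$\mathrm{up}_3(x)=\mathrm{down}_3(x^{+3}).$$

The interval $[0,\pi_3(x^{+3})]$ has length $c+2$. It has two coatoms $H'=\pi_3(u^{+3})$ and $H''=\pi_3(a_2^{+3})$, whose meet $H_0=\pi_3(0^{+3})$ has rank $c$. So it has an atom $A\ne\pi_3(a_3)$.

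By our assumptions, $A$ is below neither $H'$ nor $H''$. Hence $H_0\vee A$ is a third coatom, and there are at least three atoms. Thus $x$ has two upper $3$-covers that are not above $a_3$.

We now have the following distinct elements of $C$ of degree $(1,2,1)$:

* the two covers just found, which are above $u$ but not above $a_3$;
* the two elements $u\vee m$ with $d(m)=(0,1,1)$, which are above both $u$ and $a_3$ because $3\to2$;
* the $n(0,2,1)$ elements $a_1\vee m$ with $d(m)=(0,2,1)$, which are not above $u$.

By (3), this contradicts Lemma 6.

**Step 2.** By Step 1, $u$ has an upper $3$-cover $v\not\ge a_3$. Its trace lies in the chain $[0,0^{+3}]$, and is therefore $0$. It is $2$-minimal, since a lower $2$-cover would be $a_1\vee a_3$. By (1), $v^{+2}$ has degree $(1,b+2,1)$.

Hence $a_1,u,v,v^{+2}$ have traces $0,0,0,0^{+2}$. Their excesses are $(1,\beta)$ with
$$\beta=(0,0),\ (1,0),\ (1,1),\ (2,1).$$

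Every $m\in M$ of codegree $(2,1)$ lies above $0^{+2}$. This is clear if $m=m^{+2}$. Otherwise $m$ has an upper $2$-cover of codegree $(1,1)$. Then $m$ lies in the $2$-component of $m_3$, and (2) applies.

For each of the four values of $\beta$, join the corresponding element with every $m\in M$ of codegree $\beta$. By (R) and (3), this gives $n(1,2,1)$ distinct elements of $C$ of codegree $\gamma$. This contradicts Lemma 6. ∎

## 6. Type $B_3$

**Proposition 8.** *In type $B_3$ there is no $\lambda$-lattice with $\lambda_1\ge1$ and $b,c\ge2$.*

*Proof.* By (T6),
$$n(0,1,j)=j+1,\quad n(1,1,j)=2j+2\quad(0\le j\le2),\qquad n(0,2,2)=4,\qquad n(1,2,2)=11.$$
The reflection $s_3$ replaces $d_3$ by $c+2d_2-d_3$. Write $f_k=a_3(k)$ and $f=f_c=0^{+3}$.

### Step 1. In $L^*$, the element $f_2^{+2}$ has a lower $2$-cover $K\not\ge0^{+2}$.

In this step all notation refers to $L^*$, where $3\to2\to1$. The element $f_2$ has the upper $2$-covers $f_2\vee a_2$ and $f_2\vee u_{32}$.

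*Suppose it has a third, $v$.* Then $v\vee u_{32}\not\ge a_2$. Indeed, otherwise $\pi_2(v)\le\pi_2(a_2\vee u_{32})$. The element $v\wedge(a_2\vee u_{32})$ would then have image $\pi_2(v)$ and degree $(0,1,0)$ or $(0,1,1)$. But the only elements of these degrees are $a_2$, $a_2\vee a_3$ and $u_{32}$.

So $(v\vee u_{32})\wedge0^{+2}=0$. Since $d_2(f_2^{+2})=b+2$, we can take $K=v\vee u_{32}\vee a_2(b-1)$.

*Suppose instead that $\mathrm{up}_2(f_2)=2$.* Consider an element of degree $(0,1,2)$. The minimum of its $3$-component covers some $f_j$ with $j\le2$, so its $\pi_2$-image is an atom below $\pi_2(f_2^{+2})$. The element therefore lies in the $3$-component of $a_2$ or of $u_{32}$.

We have $\mathrm{up}_1(a_2)=2$, and $\mathrm{up}_1(u_{32})=2$ by Lemma 5(b). By (T3), each of the three elements of degree $(0,1,2)$ has two upper $1$-covers. These exhaust the six elements of degree $(1,1,2)$. So $\pi_2$ takes only two values in that degree, and $x=a_1\vee f_2$ has at most two upper $2$-covers. By Lemma 1, $\pi_2(x^{+2})$ has at most two lower covers.

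One of these is $H=\pi_2(f_2^{+2})$. Each lower cover $H'$ of $H$ with $H'\ge\pi_2(0^{+2})$ yields another one, $H'\vee\pi_2(a_1^{+2})$, whose meet with $H$ is $H'$. So there is at most one such $H'$. But $H$ has two lower covers by Lemma 1. This proves Step 1.

### Step 2. The $3$-components of $a_2$ and $u$.

Continue in $L^*$. The element $K$ has degree $(0,b+1,2)$, and $K\wedge0^{+2}=a_2(b-1)$. It is $3$-minimal, since the only element of degree $(0,b+1,1)$ is $f_1^{+2}\ge0^{+2}$. Thus $K^{+3}$ has degree $(0,b+1,2b+c)$, and
$$K^{+3}\wedge0^{+2+3}=a_2(b-1)^{+3}.$$

Transfer this to $L$, using $F_J(L^*)\cong M^*$ and $d(t)=(0,2b+c,2b+2c)$. From now on all notation refers to $L$. We obtain $K'\in M$ with $d_3(K')=c$, whose join with an element of degree $(0,b+c,c)$ has degree $(0,b+c+1,c+2)$.

Put $q=a_2^{+3}$. The last two degrees have multiplicity one, and belong to $f^{+2}$ and $q^{+2}$. Therefore
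$$\pi_3(K')\vee\pi_3(f)=\pi_3(q).$$

Let $X'=[a_2,q]$ be the $3$-component of $a_2$. Let $\eta\in X'$ satisfy $\pi_3(\eta)=\pi_3(K')$. Then $d_3(\eta)=c$ and $\eta\wedge f=f_{c-2}$. Choose a saturated chain $a_2\vee f_{c-2}=\eta_0<\eta_1<\eta_2=\eta$. For $0\le j\le2$ and $c-2\le k\le c$, the element $\eta_{j,k}=\eta_j\vee f_k\in X'$ satisfies
$$d_3(\eta_{j,k})=j+k,\qquad \eta_{j,k}\wedge f=f_k.\tag{4}$$

The three elements $\eta_{j,c-j}$ exhaust the degree $(0,1,c)$. A $3$-component containing degree $(0,1,j)$ with $j\le2$ also contains degree $(0,1,c)$, by (T4). So $X'$ contains all elements of degrees $(0,1,j)$ and $(0,1,c+2-j)$ for $j\le2$. In particular $\mathrm{up}_2(f_2)=1$.

Let $X$ be the $3$-component of $u$. By Lemma 5(a), every element of degree $(1,1,j)$ with $j\le2$ lies in $X$ or in the $3$-component of $a_1\vee a_2$. The latter is isomorphic to $X'$ by (T3). Applying $s_3$ and $w_J$, we obtain:

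* **(a)** $X$ has exactly $j+1$ elements of corank $j$, for $j=0,1,2$;
* **(b)** $C$ contains all six elements of $\Lambda$ of codegree $(1,2)$.

### Step 3. Both coatoms of $X$ lie above $f$.

Let $p=u^{+3}$ be the maximum of $X$. It has degree $(1,1,c+2)$ and trace $f$.

Let $\xi\in X$ have corank $j\le2$. Its trace is some $f_k$, and $\xi\vee f\le p$ gives $k\ge c-j$. Put $\hat\xi=\xi\vee\eta_{j,k}$. By (R) and (4), $\hat\xi$ has degree $(1,2,c+2)$ and trace $\eta_{j,k}$. By the modular law, $\hat\xi\wedge p=\xi$.

By (a), this gives six distinct elements above $u$. The four elements $a_1\vee m$ with $d(m)=(0,2,c+2)$ have the same degree and are not above $u$. By Lemma 6 and $s_3$-symmetry, $C$ has at most ten elements of this degree. So the list is complete.

The only listed element above $p$ is $\hat p$. The listed elements above $a_1\vee q$ are the $a_1\vee m$ with $m>q$, and at most one $\hat\xi$. Indeed, $\eta_{j,k}=q$ forces $j=2$ and $k=c$, hence $\xi=u\vee f$. Therefore
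$$\mathrm{up}_2(p)+\mathrm{up}_2(a_1\vee q)\le\mathrm{up}_2(q)+2.$$

The elements of degree $(1,1,c+2)$ are $p$ and $a_1\vee q$. The only element of degree $(0,1,c+2)$ is $q$. Lemma 1 applies to both degrees, and gives
$$\mathrm{down}_2(p^{+2})+\mathrm{down}_2\big((a_1\vee q)^{+2}\big)\le\mathrm{down}_2(q^{+2})+2.$$

Comparing degrees, $(a_1\vee q)^{+2}=u\vee q^{+2}$. Its lower $2$-covers include $a_1\vee q^{+2}$, and $u\vee m$ for every lower $2$-cover $m$ of $q^{+2}$. It follows that $\mathrm{down}_2(p^{+2})\le1$.

Now $d_2(p^{+2})=b+c+2$, and $p\vee f^{+2}$ is a lower $2$-cover of $p^{+2}$. Suppose a coatom $\xi$ of $X$ had trace $f_{c-1}$. Since $d_3(\xi)>c$, it is $2$-minimal, so $d_2(\xi^{+2})=b+c+1$. Thus $\pi_2(\xi^{+2})$ is a coatom of $[\pi_2(p),\pi_2(p^{+2})]$. It differs from $\pi_2(p\vee f^{+2})$, because their meets with $\pi_2(t)$ have ranks $b+c-1$ and $b+c$. This contradiction proves Step 3.

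### Step 4. $C$ has eleven elements of codegree $(2,2)$.

Let $\xi_1,\xi_2$ be the coatoms of $X$. By Step 3 they have excess $(1,1,1)$. The element $P=p^{+2}$ has trace $f^{+2}$ and excess $(1,2,2)$, so $P\vee t=T$.

Let $m_{22},m_{33}\in M$ have codegrees $(2,0)$ and $(0,2)$. By (2), the elements $m_2,m_{22},m_3,m_{33}$ lie above $f^{+2}$, and $m_{32}\ge f$. So (R) gives the following elements of $C$. In each definition, the second term is the trace.

| element | codegree | element | codegree |
|---|---|---|---|
| $y=P\vee m_2$ | $(1,0)$ | $y'=P\vee m_{22}$ | $(2,0)$ |
| $o=P\vee m_3$ | $(0,1)$ | $o'=P\vee m_{33}$ | $(0,2)$ |
| $g=p\vee t$ | $(1,0)$ | $g'=p\vee m_{32}$ | $(2,1)$ |
| $r=u\vee t$ | $(1,2)$ | $r'=a_1\vee t$ | $(2,2)$ |
| $\ell_1=\xi_1\vee t$ | $(1,1)$ | $\ell_2=\xi_2\vee t$ | $(1,1)$ |

We have $r'<r<\ell_i<g$, $\ell_1\vee\ell_2=g$, and $g'\le g\wedge o$. Comparing with the multiplicities:

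* the only element of codegree $(0,2)$ is $o'$;
* the elements of codegree $(1,0)$ are $g$ and $y$;
* the elements of codegree $(1,1)$ are $g\wedge o$, $\ell_1$, $\ell_2$ and $y\wedge o$.

In particular:

**(∗)** *Every element of codegree $(1,0)$ or $(1,1)$ lies below $g$ or below $y$.*

Note that $g,y,y'$ have the same $\pi_3$-image as $T$. Inside $C$, meeting with them therefore changes only $\pi_2$.

**Claim.** *If $z\in C$ has codegree $(1,2)$ and lies below $g$ or $y$, then $\mathrm{down}_2(z)\ge2$.*

If $z\le y$, take $z\wedge g$ and $z\wedge y'$. These differ because $y'\not\le g$.

Let $z\le g$. Then $z\wedge y$ is a lower $2$-cover of $z$, and we need another one that is not below $y$. The element $z$ is covered by $g\wedge o$ or by some $\ell_i$. If $z\le g\wedge o$, take $z\wedge g'$, which is not below $y$ because $m_{32}\not\le m_2$. If $z=r$, take $r'$.

In the remaining case, $z$ and $r$ are distinct lower $3$-covers of some $\ell_i$. Since $\pi_3(r)=\pi_3(t)$, we have $z\not\ge t$. So $z\vee t=\ell_i$, and the trace of $z$ is $m_3$. Put
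$$x=u\vee m_3,\qquad x'=a_1\vee m_{32}.$$
These have codegrees $(1,3)$ and $(3,3)$, and $x'<x$, so they lie in one $2$-component. Comparing $\pi_2$- and $\pi_3$-images shows that $x\le z$.

Since $m_3\not\le m_{33}$, we have $z\not\le o'$. So $z$ is $2$-maximal. Then $x^{+2}\le z$, so $x$ is also $2$-maximal. In codegrees, equation (1) reads
$$e_2(v^{+2})+e_2(v^{-2})=b+1+e_3(v)\qquad(v\in C).$$
Hence $e_2(z^{-2})=b+2$ and $e_2(x^{-2})=b+3$. Since $z^{-2}\wedge x'\ge x^{-2}$,
$$e_2(z^{-2}\vee x')\ge(b+2)+3-(b+3)=2.$$
So $z$ has a lower $2$-cover above $x'$. It is not below $y$, because $m_{32}\not\le m_2$. This proves the Claim.

By (b), $C$ has six elements of codegree $(1,2)$. Five of them are
$$g\wedge o',\qquad y\wedge o',\qquad \ell_1\wedge o,\qquad \ell_2\wedge o,\qquad r.$$
They are distinguished by their traces and by the identities $(\ell_i\wedge o)\vee t=\ell_i$. Call the sixth $z$.

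If two of the six share a lower $2$-cover, their join has codegree $(0,2)$, and so equals $o'$. Among elements below $g$ or $y$, this can happen only for the pair $g\wedge o'$, $y\wedge o'$. This pair shares just one lower cover.

Thus, if $z$ lies below $g$ or $y$, the Claim gives at least $2\cdot6-1=11$ elements of codegree $(2,2)$.

Suppose $z$ lies below neither. The five listed elements give nine elements of codegree $(2,2)$. By the proof of the Claim, one of these is $r'$, and each of the others has the same $\pi_2$-image as one of $g\wedge y$, $y'$, $g'$.

For $v\in\{g\wedge y,\,y',\,g'\}$ we have $\pi_2(v)\not\le\pi_2(z)$. Otherwise $z\vee v$ would have codegree $(1,0)$ or $(1,1)$, contradicting (∗). Also $z\not\ge r'$, since otherwise $z\vee r=o'$, whereas $t\not\le o'$.

It follows that the lower $2$-covers $z\wedge g$ and $z\wedge y$ differ from each other and from the previous nine. Again we have eleven elements.

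Since $n(1,2,2)=11$, this contradicts Lemma 6. ∎

## 7. Proofs of the theorems

*Proof of Theorem B.* By (T5), a $\lambda$-lattice restricts to a $\lambda|_J$-lattice for every subdiagram $J$. Apply Proposition 4, 7 or 8. ∎

*Proof of Theorem A.* The implications (1)⇒(2)⇒(3) are immediate.

A connected Dynkin diagram other than $A_n$, $C_2$ and $G_2$ contains a subdiagram of type $B_3$, $C_3$ or $D_4$. So Theorem B gives (3)⇒(4).

Finally assume (4). Each irreducible module of each simple ideal has a splitting distributive lattice: a Gelfand–Tsetlin lattice in type A [2, 8, 9], or a semistandard lattice in rank two [1, Theorem 5.3]. The product of these lattices is a splitting distributive lattice for the outer tensor product. This gives (1). ∎

The theorems classify Lie algebras, and do not classify individual weights. Among regular weights of simple Lie algebras, the only cases left undecided are in type $B_n$, $n\ge3$, with $\lambda_{n-1}=1$ or $\lambda_n=1$.
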